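\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}
\usepackage{enumerate}
\usepackage[centering]{geometry}

\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dens}{dens}

\begin{document}
\title[Counterexamples to the $L^1$ ergodic theorem with multiplicative weights]{Counterexamples to the $L^1$ ergodic theorem for Hecke eigenvalues and other multiplicative weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be a nonnegative multiplicative function satisfying standard growth conditions, and suppose that
\[
\sum_{p:\ w(p)<\varepsilon}\frac1p=\infty
\qquad\text{for every }\varepsilon>0.
\]
We prove that in every nonatomic ergodic system the $w$-weighted ergodic averages of a generic integrable function are unbounded almost everywhere. In particular, the $L^1$ ergodic theorem fails for every positive power of the absolute Hecke eigenvalues of a holomorphic cusp form of level one, and for every positive power of $|\sum_{d\mid n}d^{it}|$ with $t\neq0$. We also show that a multiplicative set containing a positive proportion of the primes satisfies the $L^1$ ergodic theorem if and only if it has positive density. Hence the theorem fails along the sums of two squares.
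\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be an invertible measure-preserving transformation of a standard probability space $(X,\mu)$. For a weight
\[
w:\mathbb N\longrightarrow[0,\infty),\qquad w(1)>0,
\]
define
\[
A_N^wf(x):=\frac1{W(N)}\sum_{n\le N}w(n)f(T^nx),
\qquad
W(N):=\sum_{n\le N}w(n).
\]
We call $w$ \emph{good in $L^r$} if $A_N^wf$ converges almost everywhere for every such system and every $f\in L^r(\mu)$. Birkhoff's theorem says that the constant weight is good in $L^1$.

For arithmetic weights, the exponent $r=1$ can behave differently from all others. The indicator functions of the squares and of the primes are good in $L^r$ for $r>1$, by Bourgain \cite{Bourgain} and Wierdl \cite{Wierdl}. Neither is good in $L^1$, by Buczolich and Mauldin \cite{BM} and LaVictoire \cite{LaV}.

This paper concerns multiplicative weights. Throughout, $p$ denotes a prime. We assume that, for some $a>1$ and all large $y$,
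\begin{equation}\label{eq:growth}
\sum_{p\le y}w(p)^a\log p\ll y,
\qquad
\sum_{p\le y}w(p)\log p\gg y,
\qquad
\sum_p\sum_{k\ge2}\frac{w(p^k)}{p^k}<\infty.
\end{equation}
Under these assumptions, with a slightly stronger condition on prime powers, Berkes, M\"uller and Weber \cite{BMW} proved the weighted strong law of large numbers for independent, identically distributed integrable random variables. The same question for stationary sequences is the following.

\medskip
\noindent\textbf{Endpoint problem}.
\emph{Which multiplicative weights satisfying \eqref{eq:growth} are good in $L^1$?}
\medskip

Cuny and Weber \cite{CW} proved that the divisor function is good in $L^r$ for $r>1$. They also reached $r=1$ for certain weights, such as $\sum_{d\mid n}d^{s}$ with real $s\ne0$ and the indicator function of the squarefree numbers. Kim \cite{Kim} extended their theorem on the divisor function to the Piltz divisor functions and to the squares of the Hecke eigenvalues of a holomorphic cusp form. Answering a question from \cite{CW}, Buczolich \cite{Buc} showed that the additive functions $\omega$ and $\Omega$ are good in $L^1$. These results leave open the case $r=1$ for Hecke eigenvalues.

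Our first result shows that a multiplicative weight is not good in $L^1$ once it is small at sufficiently many primes. The weight need not vanish anywhere.

\begin{theorem}\label{t:main}
Let $w\ge0$ be a multiplicative function satisfying \eqref{eq:growth}, and suppose that
\begin{equation}\label{eq:small}
\sum_{p:\ w(p)<\varepsilon}\frac1p=\infty
\qquad\text{for every }\varepsilon>0.
\end{equation}
Let $T$ be ergodic and let $\mu$ be nonatomic. Then the real-valued functions $f$ for which
\[
\limsup_{N\to\infty}A_N^wf=+\infty
\qquad\text{and}\qquad
\liminf_{N\to\infty}A_N^wf=-\infty
\]
almost everywhere form a residual subset of the real space $L^1(\mu)$.
\end{theorem}

\begin{remark}
Condition \eqref{eq:small} provides a set $\mathcal R$ of primes with
\[
\sum_{p\in\mathcal R}\frac1p=\infty
\qquad\text{and}\qquad
\sum_{p\in\mathcal R}\frac{w(p)}p<\infty.
\]
The integers with no prime factor in $\mathcal R$ have density zero, yet they carry a positive proportion of the weight. Modulo products of primes from $\mathcal R$, this part of the weight is distributed like the primes themselves. The counterexample exploits this concentration.
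\end{remark}

\begin{remark}
The closest earlier result is LaVictoire's criterion \cite[Theorem~3.1]{LaV}. It applies to unweighted sequences which are suitably distributed in sparse sets of residue classes, and the reduction just described brings us to a situation of the same kind. From \cite{BM,LaV} we take two devices: thickening a sparse set of residues, and rearranging a periodic function so that its period becomes a large prime. We replace their nested induction by a single short recursion, in which the mass of one function is used a second time to assist another. This idea goes back to Ornstein's counterexample for self-adjoint Markov operators \cite{Orn}, and was used by Tao \cite{Tao} for free groups.
\end{remark}

Theorem~\ref{t:main} decides the endpoint problem for several classical families. A set $S\subseteq\mathbb N$ is called \emph{multiplicative} if $\one_S$ is a multiplicative function.

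\begin{theorem}\label{t:examples}
Let $\kappa>0$.
\begin{enumerate}[\rm(i)]
\item Let $F(z)=\sum_{n\ge1}\lambda_F(n)n^{(k-1)/2}e^{2\pi inz}$ be a cuspidal Hecke eigenform of weight $k$ for $\mathrm{SL}_2(\mathbb Z)$, with $\lambda_F(1)=1$. Then $|\lambda_F(n)|^\kappa$ is not good in $L^1$.
\item For every real $t\ne0$, the weight $\bigl|\sum_{d\mid n}d^{it}\bigr|^\kappa$ is not good in $L^1$.
\item Let $S$ be a multiplicative set with $\sum_{p\le y,\ p\in S}\log p\gg y$ for all large $y$. Then $\one_S$ is good in $L^1$ if and only if $S$ has positive density. In particular, the indicator function of the sums of two squares is not good in $L^1$.
\end{enumerate}
In each negative case the full conclusion of Theorem~\ref{t:main} holds.
\end{theorem}

We do not solve the endpoint problem for every weight. Condition \eqref{eq:small} fails for the divisor function, which is the case $t=0$, $\kappa=1$ of (ii), and whether that weight is good in $L^1$ remains open.

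\section{Proof of Theorem \ref{t:main}}

For $s>1$, put
\[
Z_p(s):=\sum_{k\ge0}\frac{w(p^k)}{p^{ks}},
\qquad
Z(s):=\sum_{n\ge1}\frac{w(n)}{n^s}=\prod_pZ_p(s).
\]
Since $w(p)\le1+w(p)^a$, these series and this product converge by \eqref{eq:growth}. Partial summation in \eqref{eq:growth} also gives constants $c,C>0$ such that, for $s$ close to $1$,
\begin{equation}\label{eq:prime sums}
\sum_p\frac{w(p)}{p^s}\ge c\log\frac1{s-1},
\qquad
\sum_p\frac{w(p)^a}{p^s}\le C\log\frac1{s-1}.
\end{equation}

Call a primitive Dirichlet character $\chi$ \emph{exceptional} if
\[
\sum_{p:\ \chi(p)\ne1}\frac{w(p)}p<\infty.
\]
There are only finitely many exceptional characters. Indeed, suppose that $\chi_1,\ldots,\chi_m$ are distinct and exceptional. Induced to a common modulus, they generate a group of order at least $m$. By Dirichlet's theorem, the primes at which they all equal $1$ therefore have Dirichlet density at most $1/m$. The other primes contribute $O(1)$ to the first sum in \eqref{eq:prime sums}. Applying H\"older's inequality and letting $s\to1$, we obtain
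\[
c\le C^{1/a}m^{-(1-1/a)},
\]
which bounds $m$.

By \eqref{eq:small}, we may choose pairwise disjoint finite sets of primes $\mathcal R_1,\mathcal R_2,\ldots$ such that no prime in them divides the conductor of an exceptional character, and
\[
w(p)<2^{-j}\quad(p\in\mathcal R_j),
\qquad
1\le\sum_{p\in\mathcal R_j}\frac1p\le2.
\]
Their union $\mathcal R$ satisfies
\begin{equation}\label{eq:R}
\sum_{p\in\mathcal R}\frac1p=\infty,
\qquad
\sum_{p\in\mathcal R}\frac{w(p)}p<\infty.
\end{equation}
Together with the last condition in \eqref{eq:growth}, this gives
\[
B:=\prod_{p\in\mathcal R}\ \sum_{k\ge0}\frac{w(p^k)}{p^k}<\infty.
\]

For $s>1$, define a probability measure on $\mathbb N$ by
\[
\nu_s(n):=
\begin{cases}
\displaystyle\frac{w(n)}{n^s}\prod_{p\notin\mathcal R}Z_p(s)^{-1},
&\text{if $n$ has no prime factor in $\mathcal R$},\\[4mm]
0,&\text{otherwise}.
\end{cases}
\]
Then
\begin{equation}\label{eq:domination}
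\nu_s(n)\le B\,\frac{w(n)n^{-s}}{Z(s)}
\qquad(n\ge1).
\end{equation}

By an \emph{$\mathcal R$-modulus} we mean a squarefree positive integer, possibly $1$, whose prime factors all lie in $\mathcal R$. We claim that, for every $\mathcal R$-modulus $D$ and every $u$ coprime to $D$,
\begin{equation}\label{eq:equidistribution}
\sum_{n\equiv u\ (\mathrm{mod}\ D)}\nu_s(n)\longrightarrow\frac1{\varphi(D)}
\qquad\text{as }s\to1.
\end{equation}
The measure $\nu_s$ is supported on integers coprime to $D$. By orthogonality, it thus suffices to show that
\[
\sum_{n\ge1}\nu_s(n)\chi(n)
=
\prod_{p\notin\mathcal R}\frac{1}{Z_p(s)}\sum_{k\ge0}\frac{w(p^k)\chi(p)^k}{p^{ks}}
\]
tends to $0$ for every nonprincipal character $\chi$ modulo $D$. Each factor has modulus at most $1$. By \eqref{eq:growth} we have $w(p)\ll p^{1/a}$, so for large $p$ the modulus of the factor is
\[
\exp\bigg(-\bigl(1-\operatorname{Re}\chi(p)\bigr)\frac{w(p)}{p^s}
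+O\bigg(\frac{w(p)^2}{p^2}+\sum_{k\ge2}\frac{w(p^k)}{p^k}\bigg)\bigg),
\]
uniformly in $s>1$. The error terms are summable, because
\[
\frac{w(p)^2}{p^2}\ll\frac{w(p)}{p^{2-1/a}}
\qquad\text{and}\qquad
2-\frac1a>1.
\]
The conductor of $\chi$ has a prime factor in $\mathcal R$, so the primitive character inducing $\chi$ is not exceptional. Since $\chi$ takes only finitely many values, it follows from \eqref{eq:R} that
\[
\sum_{p\notin\mathcal R}\bigl(1-\operatorname{Re}\chi(p)\bigr)\frac{w(p)}p=\infty.
\]
Letting $s\to1$ proves \eqref{eq:equidistribution}.

We next construct periodic functions on $\mathbb Z$ with small mean and large averages. For a periodic function $f$, let $\E f$ denote its mean over a period. For a periodic set $E$, write $\dens E:=\E\one_E$.

Let $f\ge0$ be periodic, let $D$ be an $\mathcal R$-modulus and let $L\in\mathbb N$. Define $\Gamma(f,D,L)$ to be the set of $x\in\mathbb Z$ for which there exists $s>1$ such that, for every $u$ coprime to $D$,
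\begin{equation}\label{eq:Gamma}
\sum_{\substack{n\le L\\ n\equiv u\ (\mathrm{mod}\ D)}}\nu_s(n)f(x+n)\ge\frac1{\varphi(D)}
\qquad\text{and}\qquad
\sum_{\substack{n\le L\\ n\equiv u\ (\mathrm{mod}\ D)}}\nu_s(n)\ge\frac1{2\varphi(D)}.
\end{equation}
Here $s$ may depend on $x$, but not on $u$. The set $\Gamma(f,D,L)$ is periodic and increases with $f$ and with $L$. Whether it contains $x$ depends only on the values $f(x+1),\ldots,f(x+L)$.

We call a number $\alpha>0$ \emph{attainable} if, for every $\mathcal R$-modulus $D$ and every $\varepsilon>0$, there exist a periodic function $f\ge0$ and an integer $L$ such that
\[
\E f\le\alpha
\qquad\text{and}\qquad
\dens\Gamma(f,D,L)\ge1-\varepsilon.
\]
The number $2$ is attainable. Indeed, take $f\equiv2$, use \eqref{eq:equidistribution} to choose $s$ close to $1$, and then take $L$ large. We shall prove that, for $0<\alpha\le2$,
\begin{equation}\label{eq:step}
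\alpha\text{ is attainable}
\quad\Longrightarrow\quad
\alpha-\frac{\alpha^3}{512}\text{ is attainable}.
\end{equation}

Suppose that $\alpha\in(0,2]$ is attainable, and fix $D$ and $\varepsilon$. Choose a periodic function $f_1\ge0$ and an integer $L_1$ with
\[
\E f_1=\alpha,
\qquad
\dens\Gamma(f_1,D,L_1)\ge1-\frac\varepsilon8.
\]
Equality in the first condition is obtained by adding a constant. Let $r\in\mathcal R$ be a prime larger than $D$, and let $g$ be the $r$-periodic function which agrees with $f_1$ on $\{0,\ldots,r-1\}$. Then $\E g\to\alpha$ as $r\to\infty$, and the sets $\Gamma(g,D,L_1)$ and $\Gamma(f_1,D,L_1)$ agree on $\{0,\ldots,r-L_1-1\}$. Moreover, for every $x$,
\[
\frac1{r-1}\sum_{v=1}^{r-1}g(x+v)
=\frac{r\,\E g-g(x)}{r-1}
\ge\E g-\frac{\max f_1}{r-1}.
\]
We may therefore fix $r$ so large that
\begin{equation}\label{eq:g}
\E g\le\alpha+\frac{\alpha^3}{1024},
\qquad
\dens\Gamma(g,D,L_1)\ge1-\frac\varepsilon4,
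\end{equation}
and
\begin{equation}\label{eq:flat}
\frac1{r-1}\sum_{v=1}^{r-1}g(x+v)\ge\frac\alpha2
\qquad\text{for every }x\in\mathbb Z.
\end{equation}

We now define a set $E$ on most of which $g$ will be switched off. Fix an integer $H>r$ such that
\begin{equation}\label{eq:H}
\frac{L_1}H\le\frac{\alpha^2}{1024},
\qquad
\frac{16}{H^2}\le\frac\varepsilon4.
\end{equation}
Form a product $q$ of successive primes of $\mathcal R$ larger than $H$, stopping as soon as
\[
\gamma:=H\,\frac{\varphi(q)}q
\]
is at most $\alpha/8$. This happens by \eqref{eq:R}. Initially $\gamma=H>\alpha/8$, and each new prime multiplies $\gamma$ by at least $1/2$. Hence $q>H$ and
\begin{equation}\label{eq:gamma}
\frac\alpha{16}\le\gamma\le\frac\alpha8\le\frac14.
\end{equation}
Set
\[
m(x):=\#\{1\le j\le H:\gcd(j-x,q)=1\},
\qquad
E:=\{x\in\mathbb Z:m(x)\ge1\}.
\]
The integers $1,\ldots,H$ are distinct modulo every prime factor of $q$. The Chinese remainder theorem therefore gives
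\[
\E m=\gamma,
\qquad
\E\bigl(m(m-1)\bigr)=H(H-1)\prod_{p\mid q}\Bigl(1-\frac2p\Bigr)\le\gamma^2.
\]
Since $m-\tfrac12m(m-1)\le\one_E\le m$, we obtain
\begin{equation}\label{eq:E}
\gamma-\frac{\gamma^2}2\le\dens E\le\gamma.
\end{equation}

The function $g$ will be retained on the $q$-periodic set
\[
G:=\{x+n:x\notin E,\ 0\le n\le L_1\}.
\]
Suppose that $y\in G\cap E$. Write $y=x+n$ with $x\notin E$ and $0\le n\le L_1$, and choose $1\le j\le H$ with $\gcd(j-y,q)=1$. Since $j-y=(j-n)-x$ and $x\notin E$, we must have $j-n\le0$. Thus $j\le L_1$, and so
\[
\dens(G\cap E)\le L_1\frac{\varphi(q)}q\le\frac{L_1}H.
\]
By \eqref{eq:H} and \eqref{eq:E},
\begin{equation}\label{eq:G}
\dens G\le1-\gamma+\frac{\gamma^2}2+\frac{\alpha^2}{1024}.
\end{equation}

For a $q$-periodic function $\phi$, define
\[
U\phi(x):=\frac1{\varphi(q)}\sum_{\substack{v\ (\mathrm{mod}\ q)\\ \gcd(v,q)=1}}\phi(x+v).
\]
The additive characters modulo $q$ are eigenfunctions of $U$. By the formula for Ramanujan sums, a character of exact order $d>1$ has an eigenvalue of modulus $1/\varphi(d)\le1/H$. Parseval's identity gives
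\[
\E\,|U\one_E-\dens E|^2\le H^{-2}.
\]
As $\dens E\le1/4$, Chebyshev's inequality and \eqref{eq:H} show that
\begin{equation}\label{eq:E0}
E_0:=\Bigl\{x:U\one_E(x)>\frac12\Bigr\}
\qquad\text{satisfies}\qquad
\dens E_0\le\frac\varepsilon4.
\end{equation}
Since $G$ contains the complement of $E$,
\begin{equation}\label{eq:spread}
U\one_G(x)\ge\frac12
\qquad\text{for every }x\notin E_0.
\end{equation}

Let $h$ be the $q$-periodic function which equals $\varphi(q)$ on the residue classes $1,\ldots,H$ and vanishes on the others. Then
\begin{equation}\label{eq:h}
\E h=\gamma,
\qquad
Uh=m\ge\one_E.
\end{equation}

The prime factors of $q$ exceed $H>r>D$, so $Drq$ is an $\mathcal R$-modulus. We use the attainability of $\alpha$ a second time, with this modulus. It gives a periodic function $f_2\ge0$ and an integer $L_2$ with $\E f_2\le\alpha$ and
\begin{equation}\label{eq:f2}
\dens\Gamma(f_2,Drq,L_2)\ge1-\frac\varepsilon4.
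\end{equation}
Translating $f_2$ preserves both properties. The average of $\E(hf_2)$ over all translates of $f_2$ is $\E h\cdot\E f_2$, so we may assume that
\begin{equation}\label{eq:product}
\E(hf_2)\le\gamma\alpha.
\end{equation}
Define
\[
f:=\one_G\,g+\Bigl(1-\frac\alpha8\Bigr)hf_2,
\qquad
L:=\max\{L_1,L_2\}.
\]

We first estimate the mean of $f$. The periods $q$ of $\one_G$ and $r$ of $g$ are coprime, so $\E(\one_Gg)=\dens G\cdot\E g$. By \eqref{eq:g}, \eqref{eq:G} and \eqref{eq:product},
\begin{align*}
\E f
&\le\alpha\Bigl(1-\gamma+\frac{\gamma^2}2+\frac{\alpha^2}{1024}\Bigr)
+\frac{\alpha^3}{1024}
+\Bigl(1-\frac\alpha8\Bigr)\gamma\alpha\\
&=\alpha-\alpha\gamma\Bigl(\frac\alpha8-\frac\gamma2\Bigr)+\frac{\alpha^3}{512}.
\end{align*}
By \eqref{eq:gamma}, both $\gamma$ and $\alpha/8-\gamma/2$ are at least $\alpha/16$. Therefore
\begin{equation}\label{eq:mean}
\E f\le\alpha-\frac{\alpha^3}{512}.
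\end{equation}

We now show that $\Gamma(f,D,L)$ contains every
\begin{equation}\label{eq:good x}
x\in\bigl(\Gamma(g,D,L_1)\cap\Gamma(f_2,Drq,L_2)\bigr)\setminus E_0.
\end{equation}
If $x\notin E$, then $x+n\in G$ for $1\le n\le L_1$. Hence $f(x+n)\ge g(x+n)$ for these $n$, and $x\in\Gamma(f,D,L)$.

If $x\in E$, take a value of $s$ for which \eqref{eq:Gamma} holds with $(f_2,Drq,L_2)$. Fix $u$ coprime to $D$. The reduced classes modulo $Drq$ lying over $u$ correspond to the pairs $(v,v')$ of reduced classes modulo $r$ and modulo $q$. Summing the second inequality in \eqref{eq:Gamma} over these classes gives
\[
\sum_{\substack{n\le L_2\\ n\equiv u\ (\mathrm{mod}\ D)}}\nu_s(n)\ge\frac1{2\varphi(D)}.
\]
On the class corresponding to $(v,v')$, we have
\[
g(x+n)=g(x+v),\qquad
\one_G(x+n)=\one_G(x+v'),\qquad
h(x+n)=h(x+v').
\]
Consequently, the second inequality in \eqref{eq:Gamma}, together with \eqref{eq:flat} and \eqref{eq:spread}, gives
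\[
\sum_{\substack{n\le L_2\\ n\equiv u\ (\mathrm{mod}\ D)}}\nu_s(n)\,(\one_Gg)(x+n)
\ge\frac{U\one_G(x)}{2\varphi(D)}\cdot\frac1{r-1}\sum_{v=1}^{r-1}g(x+v)
\ge\frac{\alpha}{8\varphi(D)}.
\]
The first inequality in \eqref{eq:Gamma}, together with \eqref{eq:h}, gives
\[
\sum_{\substack{n\le L_2\\ n\equiv u\ (\mathrm{mod}\ D)}}\nu_s(n)\,(hf_2)(x+n)
\ge\frac{Uh(x)}{\varphi(D)}
\ge\frac1{\varphi(D)}.
\]
Multiplying the last estimate by $1-\alpha/8$ and adding the previous one, we obtain
\[
\sum_{\substack{n\le L_2\\ n\equiv u\ (\mathrm{mod}\ D)}}\nu_s(n)f(x+n)\ge\frac1{\varphi(D)}.
\]
Thus $x\in\Gamma(f,D,L)$ in this case as well.

By \eqref{eq:g}, \eqref{eq:E0} and \eqref{eq:f2}, the set in \eqref{eq:good x} has density at least $1-\varepsilon$. With \eqref{eq:mean}, this proves \eqref{eq:step}. Starting from $2$, the iterates of $\alpha\mapsto\alpha-\alpha^3/512$ are positive and decrease to $0$. Hence every $\alpha>0$ is attainable.

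We return to the weight $w$. Let $\alpha,\varepsilon>0$, and take $f$ and $L$ as in the definition of attainability, with $D=1$. Put
\[
M_Lf(x):=\max_{N\le L}\frac1{W(N)}\sum_{n\le N}w(n)f(x+n).
\]
Since $n^{-s}$ is decreasing, partial summation gives
\[
\sum_{n\le L}\frac{w(n)}{n^s}f(x+n)\le M_Lf(x)\sum_{n\le L}\frac{w(n)}{n^s}\le Z(s)\,M_Lf(x).
\]
It follows from \eqref{eq:domination} and \eqref{eq:Gamma} that
\begin{equation}\label{eq:maximal}
M_Lf(x)\ge\frac1B
\qquad\text{for every }x\in\Gamma(f,1,L).
\end{equation}

Let $J>L/\varepsilon$ be a multiple of a period of $f$. Since $T$ is ergodic and $\mu$ is nonatomic, Rokhlin's lemma gives a set $Y\subseteq X$ such that $Y,TY,\ldots,T^{J-1}Y$ are disjoint and their union has measure greater than $1-\varepsilon$. Let $\tilde f$ equal $f(j)$ on $T^jY$ for $0\le j<J$, and let it vanish elsewhere. Then $\tilde f$ is bounded and $\|\tilde f\|_1\le\alpha$. By \eqref{eq:maximal}, we have $\sup_NA_N^w\tilde f\ge1/B$ on every level $T^jY$ with $j\in\Gamma(f,1,L)$ and $0\le j<J-L$. These levels have total measure greater than $1-3\varepsilon$.

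The constant $B$ does not depend on $\alpha$ or $\varepsilon$. After rescaling, we conclude that for all $M,\eta>0$ there is a bounded function $\phi\ge0$ on $X$ such that
\begin{equation}\label{eq:bump}
\|\phi\|_1<\eta,
\qquad
\mu\Bigl(\sup_NA_N^w\phi>M\Bigr)>1-\eta.
\end{equation}

For $j\in\mathbb N$, define
\[
\mathcal G_j:=\Bigl\{f\in L^1(\mu):\mu\Bigl(\sup_NA_N^wf>j\Bigr)>1-\frac1j\Bigr\}.
\]
If $f\in\mathcal G_j$, then there are $L\in\mathbb N$ and $\delta>0$ such that $\max_{N\le L}A_N^wf>j+\delta$ on a set of measure greater than $1-1/j$. The map $f\mapsto\max_{N\le L}A_N^wf$ is continuous on $L^1(\mu)$, so $\mathcal G_j$ is open.

If $f_0$ is bounded, apply \eqref{eq:bump} with $M=j+\|f_0\|_\infty$ and any $\eta<1/j$. Then $f_0+\phi\in\mathcal G_j$. Since the bounded functions are dense, so is $\mathcal G_j$.

Thus
\[
\mathcal G:=\bigcap_{j=1}^\infty\mathcal G_j
\]
is residual. For $f\in\mathcal G$ we have $\sup_NA_N^wf=+\infty$ almost everywhere. Each individual average is finite almost everywhere, so the upper limit is also $+\infty$. Every function in the residual set $\mathcal G\cap(-\mathcal G)$ therefore has both properties required in Theorem~\ref{t:main}.

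\section{Proof of Theorem \ref{t:examples}}

The weights in Theorem~\ref{t:examples} are multiplicative and satisfy
\[
0\le w(p^j)\le(j+1)^\kappa
\qquad(j\ge1).
\]
In (i) this is Deligne's bound \cite{Del}, and in (ii) and (iii) it is immediate. Hence the first and third conditions in \eqref{eq:growth} hold. To apply Theorem~\ref{t:main}, we need only check the second condition in \eqref{eq:growth} and condition \eqref{eq:small}.

For (i), we use the Sato--Tate theorem \cite{BGHT}. It states that, for every interval $I\subseteq[-2,2]$, the primes with $\lambda_F(p)\in I$ have relative natural density
\[
\frac1{2\pi}\int_I\sqrt{4-u^2}\,du.
\]
Taking $I=[1,2]$ gives the second condition in \eqref{eq:growth}. Taking a small interval about $0$ shows that the primes with $w(p)<\varepsilon$ have positive relative density, which gives \eqref{eq:small}.

For (ii), we may assume that $t>0$. We have
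\[
w(p)=\Bigl|2\cos\Bigl(\frac t2\log p\Bigr)\Bigr|^\kappa.
\]
There is a constant $c_t>0$ such that every interval $[y/2,y]$ contains a subinterval of length $c_ty$ on which $|\cos(\frac t2\log u)|\ge c_t$. The prime number theorem then gives the second condition in \eqref{eq:growth}. Given $\varepsilon>0$, choose $0<\delta<\pi$ so small that $w(p)<\varepsilon$ whenever
\[
|t\log p-(2\ell+1)\pi|<\delta
\]
for some integer $\ell$. By the prime number theorem, the sum of $1/p$ over the primes corresponding to a given large $\ell$ is $\gg_{t,\delta}1/\ell$. Summing over $\ell$ gives \eqref{eq:small}.

For (iii), let $w=\one_S$. The second condition in \eqref{eq:growth} holds by assumption. Suppose first that
\[
\sum_{p\notin S}\frac1p=\infty.
\]
Then \eqref{eq:small} holds, and Theorem~\ref{t:main} applies. Moreover, no element of $S$ is divisible exactly once by a prime $p\notin S$. For every $y$, the upper density of $S$ is therefore at most
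\[
\prod_{\substack{p\le y\\ p\notin S}}\Bigl(1-\frac1p+\frac1{p^2}\Bigr),
\]
so $S$ has density zero. This case includes the sums of two squares, which contain every prime congruent to $1$ modulo $4$ and no prime congruent to $3$ modulo $4$.

Suppose now that
\[
\sum_{p\notin S}\frac1p<\infty.
\]
The argument in this case is standard. Let $v_p(n)$ be the exponent of $p$ in $n$. For an integer $y\ge2$, define the periodic function
\[
w_y(n):=\prod_{p\le y}w\bigl(p^{\min\{v_p(n),\,y\}}\bigr).
\]
If $w(n)\ne w_y(n)$, then $n$ is divisible by a prime $p>y$ outside $S$, by the square of a prime $p>y$, or by $p^y$ for a prime $p\le y$. Hence, for every $N$,
\begin{equation}\label{eq:approximation}
\frac1N\sum_{n\le N}|w(n)-w_y(n)|
\le\sum_{\substack{p>y\\ p\notin S}}\frac1p+\sum_{p>y}\frac1{p^2}+\sum_{p\le y}\frac1{p^y},
\end{equation}
and the right-hand side tends to $0$ as $y\to\infty$. It follows that $S$ has density $\lim_{y\to\infty}\E w_y$. This density is positive, because
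\[
\E w_y\ge\prod_{p\le y}\Bigl(1-\frac1p\Bigr)\Bigl(1+\frac{w(p)}p\Bigr)
\ge\prod_p\Bigl(1-\frac1{p^2}\Bigr)\prod_{p\notin S}\Bigl(1-\frac1p\Bigr)>0.
\]

Birkhoff's theorem, applied to a power of $T$, shows that
\[
\frac1N\sum_{n\le N}w_y(n)f(T^nx)
\]
converges almost everywhere for every $y$ and every bounded $f$. By \eqref{eq:approximation}, the averages $A_N^wf$ then converge almost everywhere for every bounded $f$. Finally, $W(N)\gg N$, so
\[
\sup_N|A_N^wf|\ll\sup_N\frac1N\sum_{n\le N}|f|\circ T^n.
\]
The maximal ergodic inequality extends the convergence from bounded functions to all of $L^1(\mu)$. Thus $\one_S$ is good in $L^1$, which completes the proof of Theorem~\ref{t:examples}.

\end{document}
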